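# Optimal Randomized Navigation among Convex Obstacles, for Any Number of Trips

Claude

*Autonomous unpublished manuscript*

## Abstract

A robot without a map makes $k$ trips between a point and a wall at distance $n$. Among axis-parallel rectangles, Blum and Chalasani showed that its competitive ratio can be made to fall as $\sqrt{n/k}$. We determine what a randomized robot can achieve among arbitrary convex obstacles, each containing a unit disc. The optimal ratio is $\Theta(\sqrt n)$ for *every* $k$, with constants independent of $k$. For a single trip, the best published bounds were $\Omega(\log\log n)$ and $O(n^{3/4})$. The lower bound uses only rotated rectangles, so once obstacles may be rotated, experience does not improve the worst-case ratio. The matching algorithm is a random walk in which the robot's height is a martingale. We also show that learning remains possible among axis-parallel boxes in every dimension $d\ge3$, and we find its optimal randomized rate, $(n^{d-2}/k)^{1/(d-1)}$, up to a factor $n^{o(1)}$.

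## 1 Introduction

A courier must walk every day between a depot and a riverbank, across a town of which there is no map. The first walk will include many detours. One expects the later walks to be better, since the courier remembers the town and can spend some time looking for shortcuts. One also expects occasional random choices to help, since no town can be laid out to defeat them all. Both expectations are correct when the buildings are rectangles aligned with a common grid. We ask whether they survive when the buildings are not aligned.

The standard formulation is the *wall problem*. A point robot starts at $s$ and must reach a line at distance $n$, discovering obstacles by touching them. Its competitive ratio compares the distance it walks with the length of a shortest path. For axis-parallel rectangles with sides at least 1, the best deterministic ratio is $\Theta(\sqrt n)$ [9, 6]. Two resources are known to reduce it. With $k\le n$ trips, the average ratio drops to $\Theta(\sqrt{n/k})$ [5]. With randomization, a single trip can be made with ratio $O(n^{4/9}\log n)$ [3].

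Much less has been known about general convex obstacles. Berman and Karpinski [4] gave a randomized algorithm with ratio $O(n^{3/4})$, assuming that each obstacle contains a disc of diameter 1. The best published lower bound for randomized algorithms is $\Omega(\log\log n)$ [8]. Extending the multiple-trip result to such scenes is one of the problems left open in the journal version of [5].

Our main result settles the randomized problem for all $k$ at once: the optimal ratio is $\Theta(\sqrt n)$. The lower bound holds however large $k$ is compared with $n$. (The hard scene must depend on $k$, since any fixed scene can eventually be mapped.) Hence no analogue of the $\sqrt{n/k}$ learning curve exists for convex obstacles. Comparison with [3] also shows that rotating the rectangles makes even the one-trip problem polynomially harder.

The lower bound comes from building a thick barrier out of straight rectangles and bending it along a smooth curve. The barrier can be folded so often that a short passage through it cannot be found. The algorithm chooses its direction at each obstacle so that its expected change of height is zero. Convexity then guarantees that its expected motion is never away from the wall, whatever the slopes of the obstacles are.

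Finally we treat the other standard extension of the problem, axis-parallel boxes in higher dimensions. Here both resources do help. In three dimensions the optimal randomized ratio is $\sqrt{n/k}$ up to a factor $n^{o(1)}$, whereas the deterministic one-trip ratio is $\Theta(n^{2/3})$ [6].

**Related Work.** Brick patterns were used for deterministic lower bounds in [9, 5]. Blum, Raghavan and Schieber [6] used curved layers of rotated rectangles to make all paths in a room long. Our barriers develop that idea: they also vary in thickness, and they hide a short path. The zero-mean rule is a version of the Harmonic rule of Raghavan and Snir [10]. We use the ordering of disjoint convex sets due to Guibas and Yao [7] and the doubling search of [2]. The urn in Section 5 plays the role of an adversarial bandit algorithm [1]. All the facts we need from these sources are proved below or are elementary.

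## 2 The model, and a preliminary lemma

A *scene* is a finite set of compact convex obstacles in the plane with disjoint interiors, each containing a disc of diameter 1. A point is *free* if it is not interior to an obstacle. The start $s=(0,0)$ is free, and the wall is the line $x=n$, where $n$ is a positive integer. Obstacles may lie anywhere in the plane. We call $y$ the *height*, and "right" means the direction $+x$. Let $L=L(S)\ge n$ be the length of a shortest free path from $s$ to the wall in the scene $S$.

The robot knows $n$ and its own coordinates. Its sensing is tactile: it notices when it is blocked, and it can follow the boundary of the blocking obstacle. Our lower bounds hold even if touching an obstacle reveals all of it.

Trips alternate between going from $s$ to the wall and returning to $s$. Let $R^{(k)}(S)$ be the total length of the first $k$ trips of a randomized strategy $R$. The scene is fixed before the coins are tossed, and the *$k$-trip ratio* is
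$$\rho(R,n,k)=\sup_S\frac{\mathbf E\,R^{(k)}(S)}{k\,L(S)} .$$

We prove that $\rho(R,n,k)=\Omega(\sqrt n)$ for all $R$ and $k$ (Theorem 2), and that one strategy has $\rho(R,n,k)=O(\sqrt n)$ for all $k$ (Theorem 9). The scenes of Theorem 2 have $L$ much larger than $n$. For scenes with $L\le 2n$ that lie between $s$ and the wall, we obtain a polynomial lower bound that does not match the upper bound (Theorem 4). Theorem 10 treats boxes in higher dimensions.

All our lower bounds use the following lemma.

**Lemma 1 (Hiding a passage)** *Let $S_0$ be a scene and $Z_1,\dots,Z_M$ closed sets. Let $S_j$ be obtained from $S_0$ by deleting some obstacles contained in $Z_j$, and let $L(S_j)\le L_0$ for $j\ge1$. Suppose that, among the free paths of $S_0$ that stay within distance $kA$ of $s$,*

- *(a) every path between $s$ and the wall has length at least $A$, and*
- *(b) every path between two different sets $Z_j$ has length at least $\delta$.*

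*If $M\ge2(1+kA/\delta)$, then every randomized strategy has $k$-trip ratio at least $A/(2L_0)$ on one of $S_1,\dots,S_M$.*

**Proof:** Fix the coins and run the strategy in $S_0$ until it has walked distance $kA$. By (a) it cannot finish $k$ trips earlier. By (b) this walk meets at most $1+kA/\delta\le M/2$ of the sets $Z_j$. For each of the other indices $j$, the strategy makes the same walk in $S_j$. So the average of $R^{(k)}(S_j)$ over $j$ is at least $kA/2$. Now take the expectation over the coins. ∎

## 3 A Lower Bound for Any Number of Trips

**Theorem 2** *There is an absolute constant $c_0>0$ such that $\rho(R,n,k)\ge c_0\sqrt n$ for every randomized strategy $R$ and all $n,k$. This holds even if the obstacles are pairwise disjoint rectangles with sides at least 1.*

A positive function $G$ defines a *band* $\{(x,y):G(y)<n-x<2G(y)\}$. A path *crosses* the band if it joins a point with $n-x\le G(y)$ to a point with $n-x\ge2G(y)$. The next lemma fills a band with rectangles so that crossing it is expensive. In it, $w(y)$ is the scale on which $G$ varies near $y$.

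**Lemma 3 (Barriers)** *Let $B,Y>0$. Let $G$ and $w$ be positive functions on $\mathbb R$, with $G$ of class $C^2$ and $w$ 1-Lipschitz, such that everywhere*
$$w\le B,\qquad |G'|\le G/w,\qquad |G''|\le G/w^2,\qquad w^2\min(w,G)\ge10^6B^2. \tag{1}$$
*Then the band contains finitely many disjoint rectangles with sides at least 1 such that every free path that crosses the band within $|y|\le Y$ has length at least $B/13$. A rectangle that meets height $y$ lies between heights $y\pm w(y)/100$.*

**Proof.** (See Appendix.)

We assemble $G$ from *ramps*. Fix a smooth nondecreasing function $\chi:[0,1]\to[0,1]$ that equals 0 near 0 and 1 near 1. A ramp on $[t,t+h]$ is a function
$$G(y)=G(t)\,8^{\pm\chi((y-t)/h)} .$$
There is an absolute constant $\kappa\in(0,1/2]$ such that a ramp satisfies both derivative conditions of (1) wherever $w\le2\kappa h$.

**Proof of Theorem 2:** We may assume that $n$ exceeds a large absolute constant. Let $M=2^\mu$ be a power of two, to be fixed below, and let $D=nM^3/2$.

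*The barrier.* Define $G$ from bottom to top as follows.

1. For $y\le0$, let $G=n/2$. Here the band lies between $s$ and the wall.
2. Next come $\mu$ increasing ramps, of lengths $D,D/2,\dots,D/2^{\mu-1}$. They end at height $2D-2D/M$ with $G=8^\mu n/2=D$. Here the band bends away from the wall and thickens.
3. Next come $M$ *folds*. A fold consists of four ramps of length $D/M$, which take $G$ through the values $D,\ 8D,\ D,\ D/8,\ D$.
4. Above the folds, which end below height $6D$, let $G=D$.

Let $w(y)=\kappa\max\{D/M,\ \min\{D,\,2D-y\}\}$. On each ramp of length $h$ we have $\kappa h\le w\le2\kappa h$, so the derivative conditions hold.

For the last condition of (1), note that $w^3\ge\kappa^3D^3/M^3=\kappa^3D^2n/2$ everywhere. The quantity $w^2G$ is bounded below as follows:

- for $y\le0$, by $\kappa^2D^2n/2$;
- on the ramp of length $D/2^i$ in part 2, by $\kappa^2D^24^{-i}8^in/2$;
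- in parts 3 and 4, by $\kappa^2(D/M)^2D/8=\kappa^2D^2nM/16$.

Thus $w^2\min(w,G)\ge\kappa^3D^2n/16$, and the condition holds with
$$B=\kappa^{3/2}D\sqrt n/4000 .$$
Put $A=B/13$. Since $n$ is large, $A\ge D$, and in particular $w\le B$. Let $S_0$ be the scene given by Lemma 3 with $Y=kA$. Every trip crosses the band, so condition (a) of Lemma 1 holds.

*The passages.* Let $z_j$ be the height at which the $j$th fold begins, so that $G(z_j)=D$. Obtain $S_j$ by deleting all rectangles that meet the line $y=z_j$. By Lemma 3 and the bound on $G'$, these rectangles lie in
$$Z_j=\{\,|y-z_j|\le w(z_j)/100,\quad 0.9D\le n-x\le2.1D\,\}.$$
In $S_j$ one can walk left from $s$ to the line $n-x=16D$, up this line to height $z_j$, and then right to the wall. The first two segments avoid the band. Hence $L(S_j)\le38D$.

Consider a free path of $S_0$ within $|y|\le Y$ that joins $Z_j$ to $Z_{j'}$, where $j<j'$. If it leaves the strip $D/2\le n-x\le4D$, its length is at least $D/3$. Suppose it stays in the strip. At height $z_j+D/M$, where $G=8D$, it has $n-x\le G$. At height $z_j+3D/M$, where $G=D/8$, it has $n-x\ge2G$. So it crosses the band, and its length is at least $A\ge D$. Condition (b) therefore holds with $\delta=D/3$.

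The ratio $A/D=\Theta(\sqrt n)$ does not depend on $M$. We may thus take $M$ to be the least power of two with $M\ge2(1+3kA/D)$. Lemma 1 gives a ratio of at least $A/(76D)=\Omega(\sqrt n)$. ∎

These scenes have $L=O(k^3n^{5/2})$. A polynomial bound already holds in scenes whose shortest path has length $O(n)$.

**Theorem 4** *Every randomized strategy has $k$-trip ratio $\Omega((n/k^3)^{1/5})$ on scenes of rectangles contained in $0<x<n$ with $L\le2n$.*

**Proof:** Let $K=(n/k^3)^{1/5}$, which we may assume is large. Put $D=n/16$ and $M=\lceil4kK\rceil$. Let $G$ consist of $M$ folds starting at height 0, with $G=D$ elsewhere. The band then lies in $0<x<n$.

Take $w=\kappa D/M$, $B=w^{3/2}/1000$ and $A=B/13$. Then $A/D=\Theta(K)$ and $1\le A/D\le K/13$. So (1) holds, and $M\ge2(1+3kA/D)$. Define $S_j$ and $Z_j$ as before. Walking up the line $x=0$ and then right shows that $L(S_j)\le4D+n\le 2n$. Lemma 1 again applies with $\delta=D/3$. ∎

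## 4 An Optimal Algorithm

We now give a strategy that reaches the wall with expected cost $O(L\sqrt n)$. All later trips retrace the first.

### 4.1 Shadows and the left-to-right order

The *shadow* of an obstacle $O$ is the open interval of heights of its interior points. A *chord* is the intersection of $O$ with a horizontal line. The left endpoints of the chords form the *left side* of $O$. Write $O\prec O'$ if some horizontal line meets the interiors of both obstacles, with $O$ on the left.

**Lemma 5 ([7])** *The relation $\prec$ has no cycles.*

**Proof:** By continuity, two obstacles appear in the same order on all horizontal lines that meet both interiors. So there is no cycle of length two. In a shortest cycle, take the obstacle whose top is lowest. A line just below that top meets its interior and those of both its neighbors in the cycle. Hence its predecessor precedes its successor, which gives a shorter cycle. ∎

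Number the obstacles consistently with $\prec$. If the rightward ray from a point of $O$ meets the interior of another obstacle $O'$, then so does the ray from a nearby interior point of $O$, and thus $O\prec O'$.

We also use the monotonicity of perimeter for nested convex sets. It implies that a boundary arc of an obstacle contained in a disc of radius $r$ has length at most $2\pi r$.

### 4.2 A high-level view of the algorithm

The robot makes independent *attempts* with guesses $D=n,2n,4n,\dots$ for $L$. An attempt uses the threshold
$$\tau=D/\sqrt n,\qquad\text{so that}\quad 1\le\tau\le D .$$
It starts at $s$ and repeats the procedure Step below. It succeeds as soon as the robot touches the wall. It fails if, without this happening, a step ends at a point with $x\le-40D$ or $|y|\ge40D$. The robot then retraces its walk to $s$.

In each step the robot moves right until it is blocked, and then moves along the obstacle with zero expected change of height. A step pays for itself in one of two ways. It may move the robot to the right in expectation, at cost $O(\tau)$ per unit, and there are $O(n)$ such units. Or it may have a large mean squared displacement, at cost $O(1/\tau)$ per unit, and there are $O(D^2)$ such units. The total is $O(\tau n+D^2/\tau)=O(D\sqrt n)$.

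It remains to see why the robot does not drift away vertically. We compare its height with that of a marker that moves along a shortest path and stays out of the shadow of the current obstacle. The expected difference between the two heights essentially grows only when the marker moves, so it remains $O(D)$ when $D\ge L$.

### 4.3 One step

**Procedure** Step.

Move right until blocked, at a point $p$ of an obstacle $O$. Let $pq$ be the chord through $p$, and let $c$ be its length. The points $p,q$ divide the boundary of $O$ into an upper arc and a lower arc. Let $\ell$ be the length of the shorter one.

*Survey* the two arcs from $p$ alternately, doubling the trial length up to a maximum of $\tau$. If one arc is completed, try the other to the same length. Then return to $p$. If $\ell\le\tau$, the robot has now walked the whole shorter arc and knows $\ell$ and $c$. Otherwise it has walked the first $\tau$ units of both arcs. Apply the first of the following cases that holds.

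**A.** *Both arcs are long* ($\ell>\tau$). Let $u$ and $v$ be points farthest from $p$ on the surveyed parts of the upper and lower arc, respectively. Walk to $u$ or to $v$, with the probabilities that make the expected final height $y(p)$.

**B.** *The detour is cheap for its gain* ($\ell\le40\tau c$). Walk to $q$ along the shorter arc.

**C.** *The robot is near a thin tip.* Say the lower arc is the shorter; the other case is symmetric. Let $v$ be a lowest point of $O$, and put
$$a=y(p)-y(v),\qquad\lambda=2\tau/\ell\ge2,\qquad\xi=x(v)+\lambda\,(x(p)-x(v)).$$
Let $u$ be the point of the left side of $O$ at height $y(v)+\lambda a$. If $\xi\ge n$, walk up the left side toward $u$. Otherwise walk up to $u$ with probability $1/\lambda$, and down to $v$ with the remaining probability.

**End**

The $i$th survey of an attempt begins with trial length $2^{-i}$, so it costs $O(\min(\ell,\tau)+2^{-i})$. The terms $2^{-i}$ add up to $O(1)$, and we omit them from now on.

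Case C is needed because an obstacle may be arbitrarily thin far from its unit disc. In this case the robot need not have seen $u$ before it tosses the coin. The following lemma justifies the move.

**Lemma 6** *In case C the point $u$ exists. It satisfies $\tau/20\le|u-p|\le4\tau$ and $\xi\le x(u)\le\xi+1$. The left side of $O$ between $p$ and $u$ has length $O(\tau)$.*

**Proof.** (See Appendix.)

Call a step *final* if the robot touches the wall while moving right or surveying, or if case C occurs with $\xi\ge n$. A final step reaches the wall and costs $O(D)$. All other steps are *regular*. Which kind a step is does not depend on its coin.

A regular step can touch the wall only in case C, on the way to $u$. For the analysis we then still regard $u$ as its endpoint. Let $P_0=s,P_1,\dots,P_T$ be the start and the successive endpoints of the regular steps of an attempt. By Lemma 6 and the stopping rule, they all satisfy
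$$-44D\le x\le n+1\le2D,\qquad|y|\le44D. \tag{2}$$

Each regular step ends on the boundary of its obstacle. By Section 4.1, the numbers of the blocking obstacles therefore never decrease during an attempt.

### 4.4 The cost of an attempt

**Lemma 7** *In every scene, an attempt ends with probability one and has expected cost $O(D\sqrt n)$.*

**Proof:** Condition on the past, and consider a regular step from $P$ through $p$ to $P'$. In all three cases $\mathbf EP'$ has height $y(p)$. It lies in $O$ by convexity, so it lies on the chord $pq$. Therefore
$$\mathbf E\,y(P')=y(P),\qquad\mathbf E\,x(P')\ge x(p)\ge x(P). \tag{3}$$

Put $g=\mathbf E\,x(P')-x(P)$ and $V=\mathbf E|P'-p|^2$. We claim that the expected cost of the step is $O(\tau g+V/\tau)$. The move to $p$ costs at most $g$. For the rest of the step:

- Case A costs $O(\tau)$. Both $u$ and $v$ are at distance at least $\tau/(2\pi)$ from $p$, so $V\ge\tau^2/(4\pi^2)$.
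- Case B costs $O(\ell)=O(\tau c)$, and $g\ge c$.
- Case C costs $O(\ell+\tau/\lambda)=O(\ell)$ in expectation, and $V\ge(\tau/20)^2/\lambda=\ell\tau/800$.

This proves the claim.

Let $Q=(-44D,0)$ and $\Phi(P)=\tau\,x(P)+|P-Q|^2/\tau$. By (2) and (3),
$$\mathbf E|P'-Q|^2=|p-Q|^2+V+2\,(x(p)-x(Q))\,(\mathbf E\,x(P')-x(p))\ \ge\ |P-Q|^2+V .$$
So $\Phi$ increases in expectation by at least $\tau g+V/\tau$. By (2), $\Phi$ never exceeds its initial value by more than $\tau(n+1)+O(D^2/\tau)=O(D\sqrt n)$. Summing over any bounded number of steps and passing to the limit bounds the expected cost of all regular steps. The final step adds $O(D)$, and returning after a failure at most doubles the cost.

A step in case B, or one in case C that goes to $v$, leaves its obstacle for good. There are only finitely many such steps. Every other completed regular step costs at least $\tau/20$. Hence $T$ is finite with probability one. ∎

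### 4.5 The probability of success

**Lemma 8** *If $D\ge L$, an attempt fails with probability at most $1/8$.*

**Proof:** By (2) and (3), $x(P_i)$ is a bounded submartingale that starts at 0 and never exceeds $2D$. Thus $\mathbf E\,x(P_T)\ge0$, and so
$$\Pr[x(P_T)\le-40D]\le1/21 . \tag{4}$$

To control the height, let $\gamma:[0,L]\to\mathbb R^2$ be a shortest path from $s$ to the wall, parametrized by length. We maintain a *marker* $\gamma(\sigma)$, initially at $\sigma=0$, and write $\eta$ for its height. When the robot is blocked by $O$ in a regular step, and before the coin is tossed, we increase $\sigma$ until $\eta$ is outside the shadow of $O$ or $\sigma=L$.

**Invariant.** *Every obstacle whose interior meets the leftward ray from the marker has a smaller number than the current obstacle $O$.*

This holds when the robot is first blocked, because it has moved right from $s$. It persists when $O$ changes, because the number of $O$ does not decrease.

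Now suppose that $\eta$ is in the shadow of $O$. The marker is free, so the invariant places it on or to the left of the left side of $O$. Since $\gamma$ cannot enter $O$, this remains true for as long as $\eta$ stays in the shadow. Suppose the marker advances, and the leftward ray from its new position meets the interior of an obstacle $O'$. Then so does the ray from a slightly earlier position, which is to the left of $O$ and within its shadow. Hence $O'\prec O$, and the invariant is preserved.

After the update, one of the following therefore holds:

- (i) $\eta$ is outside the shadow of $O$;
- (ii) $\sigma=L$, and the point of the left side of $O$ at height $\eta$ has $x\ge n$.

Let $\Psi$ be the absolute difference between the heights of the robot and the marker. If a regular step touches the wall, set $\Psi=0$ instead. Advancing the marker increases $\Psi$ by at most the increase in $\sigma$.

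Consider the robot's move from $p$ to $P'$. Case B does not change the height. In cases A and C, suppose first that $\eta$ is not strictly between $y(v)$ and $y(u)$. Then $|y-\eta|$ is an affine function on that interval, and by (3) the move does not increase the expectation of $\Psi$.

Suppose instead that $\eta$ is strictly between them. Then (ii) holds. The step is regular, so the survey did not visit the left side of $O$ at height $\eta$. This excludes case A. In case C, oriented as in the procedure, it forces $\eta>y(p)$, and then the walk to $u$ touches the wall. So the expected new value of $\Psi$ is at most
$$\eta-y(v)=|y(p)-\eta|+a .$$
Moreover $a\le\ell=2\tau/\lambda$, which is $2\tau$ times the probability that this step touches the wall.

The marker moves at most $L$ in total, and at most one step touches the wall. Summing over the steps, and using the boundedness of $\Psi$, we get $\mathbf E\,\Psi_T\le L+2\tau\le3D$. If the attempt fails with $|y(P_T)|\ge40D$, then $\Psi_T\ge39D$, because $|\eta|\le L$. This has probability at most $1/13$. Together with (4), the failure probability is at most $1/21+1/13<1/8$. ∎

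By Lemma 7, the attempts with $D<L$ have total expected cost $O(L\sqrt n)$. The first guess with $D\ge L$ is at most $2L$. By Lemma 8, the $i$th attempt after that one is made with probability at most $8^{-i}$, and if made it has expected cost $O(2^iL\sqrt n)$. The sum converges. With Theorem 2 we obtain the main result.

**Theorem 9** *There is a randomized tactile strategy $R$ with $\rho(R,n,k)=O(\sqrt n)$ for all $n$ and $k$. Hence the optimal randomized $k$-trip ratio of the wall problem among convex obstacles is $\Theta(\sqrt n)$, uniformly in $k$.*

## 5 Boxes in Higher Dimensions

Fix $d\ge3$ and let $m=d-1$. Points are now pairs $(x,y)$ with $y\in\mathbb R^m$, and the wall is the hyperplane $x=n$. The obstacles are axis-parallel boxes with disjoint interiors and sides at least 1. Distances between $y$-values are measured in the maximum norm. Constants may depend on $d$, and the robot knows $k$.

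**Theorem 10** *For $1\le k\le n^{d-2}$, the optimal randomized $k$-trip ratio is*
$$\Omega\big((n^{d-2}/k)^{1/(d-1)}\big)\qquad\text{and at most}\qquad(n^{d-2}/k)^{1/(d-1)}\cdot2^{O(\sqrt{\log n\log\log n})}.$$

We assume that $n$ is large, and put $N=(kn)^{1/m}\le n$. The main term in both bounds equals $n/N$.

### 5.1 The lower bound

Let $\tau=n/N\ge1$ and $A=\lfloor n/d\rfloor\,\tau/(2d)$. For $i=1,\dots,n$, tile the layer $i-1\le x\le i$ with boxes whose cross-sections form a grid of cubes of side $\tau$, shifted by $i\tau/d$ in every coordinate. Let $S_0$ consist of the boxes that come within distance $kA$ of $s$.

Each coordinate of a given $y$ is at distance less than $\tau/(2d)$ from the grid for at most one of the $d$ shifts. There are only $d-1$ coordinates. So in one of any $d$ consecutive layers, $y$ is at least $\tau/(2d)$ from the boundary of its cube. Crossing $d$ layers therefore costs at least $\tau/(2d)$, and a trip costs at least $A$.

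Choose $M=\lceil N\rceil^m$ lines parallel to the $x$-axis, in a grid of spacing $3\tau$ within distance $O(n)$ of $s$. Obtain $S_j$ by deleting the boxes that meet the $j$th line, so that $L(S_j)=O(n)$. Let $Z_j$ be the tube of radius $\tau$ around that line. The tubes are at least $\tau$ apart, and $M\ge kn\ge2(1+kA/\tau)$. Lemma 1, whose proof does not depend on the dimension, gives the ratio $\Omega(A/n)=\Omega(n/N)$.

### 5.2 The algorithm

Among boxes, the robot can *move sideways* to any prescribed $y$ without decreasing $x$. It corrects one coordinate at a time. When blocked, it moves right along the blocking face to the end of that box. The cost is the gain in $x$ plus $O(1)$ times the distance between the two $y$-values.

Let $b\ge2$ be a power of two, and set
$$U=(12+2\cdot3^m)\,b^m,\qquad\Lambda=\big\lceil2Ub^{-m}(1+\log_2b)(1+\ln U)\big\rceil=O(\log^2b).$$
Choose $T_j\in\{b,b^m\}$ for each $j\ge1$. Let $\Delta_0=1$ and $\Delta_j=T_j\Delta_{j-1}$.

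The procedure Cross$(j,a,h)$ starts at a point $(x,y^*)$ with $a\le x\le a+\Delta_j$. It *succeeds* as soon as the robot reaches $x=\min(a+\Delta_j,n)$. If it *fails*, the robot retraces its walk to the starting point.

**Procedure** Cross$(j,a,h)$.

If $j=0$, move right. If a box blocks the way, search its front face for an edge, to distance $h$ in each of the $2m$ axis directions. If an edge is found, continue right along the side of the box. Otherwise fail.

If $j\ge1$, prepare an urn. For each $u\in\{1,2,4,\dots,b\}$ and each $z\in\mathbb Z^m$ with $\|z\|_\infty\le b/u$, it contains one ball of *weight* $u$ and *center* $y^*+(uh/b)z$. Put $W=\Lambda b^m/T_j$. Divide $[a,a+\Delta_j]$ into $T_j$ *slabs* of thickness $\Delta_{j-1}$. For each slab $[a',a'+\Delta_{j-1}]$ not yet passed, in order, repeat the following until the slab is passed.

1. If $12\Lambda b^m$ draws have been made from this urn in total, fail.
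2. Draw a ball uniformly at random, with replacement. Let $u$ be its weight, and say this is the $i$th draw for the current slab. If $i<uW$, return to step 1.
3. Move sideways to the center of the ball, and call Cross$(j-1,a',uh/b)$. If the slab is passed during either move, stop there and add a copy of the ball to the urn. Otherwise retrace this trial.

**End**

The *retained path* of a successful call is its walk with all failed trials erased, at every level.

Fix a shortest path $\gamma$ to the wall. The *piece* of $\gamma$ for an interval $[a,a']$ runs from its first visit to $x=\min(a,n)$ to its first visit to $x=\min(a',n)$. A call is *good* if the piece for $[a,a+\Delta_j]$ has length at most $h/(2b)$ and all its $y$-values are within $h$ of $y^*$.

A ball of weight $u$ is copied only after at least $uW$ draws for its slab. So in any call,
$$\text{the copied balls have total weight at most }12\Lambda b^m/W=12\,T_j . \tag{5}$$
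The initial weight of the urn is at most $\sum_u u(3b/u)^m\le2\cdot3^mb^m$. Hence its total weight never exceeds $U$, and the number of balls is always between $b^m$ and $U$.

**Lemma 11** *A good call succeeds with probability at least $8/9$.*

**Proof:** Let $j=0$. A box has length at least 1 in the $x$-direction, so finding an edge suffices. If no edge is found, the interior of the front face contains the cube of radius $h$ about $y^*$. The piece of $\gamma$ would then enter the box. So a good call always succeeds.

Let $j\ge1$. For each weight $u$, *designate* the ball of that weight whose center is nearest to the $y$-value at which the piece starts. The whole piece is within $uh/(2b)+h/(2b)\le uh/b$ of this center.

Let $\ell_t$ be the length of the piece for slab $t$. Let $u_t\ge1$ be the least power of two with $\ell_t\le u_th/(2b^2)$. Since $\sum_t\ell_t\le h/(2b)$, we have $u_t\le b$ and $\sum_tu_t\le T_j+2b\le3T_j$. In slab $t$ the designated ball of weight $u_t$ leads to a good call. By induction, a trial with it succeeds with probability at least $1/2$, whatever happened earlier.

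Call the $i$th draw for slab $t$ *early* if $i<u_tW$, and *late* otherwise. There are at most $3T_jW=3\Lambda b^m$ early draws.

Let $\nu_u\ge1$ be the current number of copies of the designated ball of weight $u$. The potential
$$\sum_u\ \sum_{1\le i<\nu_u}\frac1i$$
never decreases, and it is at most $(1+\log_2b)(1+\ln U)$. A late draw in slab $t$ raises it by $1/\nu_{u_t}$ with probability at least $\nu_{u_t}/(2U)$. So each late draw raises it by at least $1/(2U)$ in expectation, and the expected number of late draws is at most $\Lambda b^m$. Failure requires at least $9\Lambda b^m$ late draws. Markov's inequality completes the proof. ∎

**Lemma 12** *There is a constant $C$ such that any call with $h=b^j\tau$ and $\tau\ge1$ has expected cost at most $C(C\Lambda b^m)^j\,b\tau$. If the call succeeds, its retained path has length at most $C^{j+1}\Delta_j\,b\tau$.*

**Proof.** (See Appendix.)

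**Proof of the upper bound in Theorem 10:** Take $\log_2b=\lceil\sqrt{\log n\log\log n}\,\rceil$ and $J=\lceil\log_bN\rceil$, so that $N\le b^J\le bN$. Setting all $T_j=b$ gives $\Delta_J\le bn$, and setting all $T_j=b^m$ gives $\Delta_J\ge n$. By changing them one at a time we can arrange that $n\le\Delta_J\le b^mn$.

On the first trip, call Cross$(J,0,2bD)$ from $s$ for $D=n,2n,4n,\dots$ until a call succeeds. Use its retained path on all other trips.

The call with guess $D$ has $\tau=2bD/b^J$, which lies between 1 and $2bD/N$. By Lemma 12, its expected cost is at most $F\,N^mD/N=F\,knD/N$, and its retained path has length at most $F\,nD/N$, where
$$F=(C\Lambda)^Jb^{O(1)}=2^{O(\sqrt{\log n\log\log n})}.$$
Every call with $D\ge L$ is good, and so fails with probability at most $1/9$. The expected sum of the guesses used is therefore $O(L)$. Hence the expected length of the $k$ trips is $O(F\cdot kL\cdot n/N)$. ∎

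## APPENDIX

### Proof of Lemma 3

Define the *level* of a point by $\varphi(x,y)=(n-x)/G(y)-1$, so that the band is $0<\varphi<1$. Let $\varepsilon=10^{-3}$ and $\ell(y)=\varepsilon w(y)^2/B$. By (1), the function $\ell$ is $2\varepsilon$-Lipschitz, and
$$1000\le\ell\le\varepsilon w\le\varepsilon B,\qquad\max\Big\{\frac1G,\ \frac1w,\ \frac{\ell^2}{w^2}\Big\}\le\frac{\varepsilon\ell}{B}. \tag{6}$$

*Construction.* Let $y_0=-Y$, $\ell_i=\ell(y_i)$ and $y_{i+1}=y_i+\ell_i$, continuing until $Y$ is passed. Consecutive $\ell_i$ agree within a factor $1.01$. Let $J_i$ be the power of two in $[B/\ell_i,\,2B/\ell_i)$, so that $J_i\ge1000$. Let $\theta_i=0$ for even $i$ and $\theta_i=1/3$ for odd $i$.

Row $i$ has one rectangle for each *nominal level*
$$f=(j+\theta_i)/J_i,\qquad j=1,\dots,J_i-1 .$$
Its *spine* is the part with $|y-y_i|\le0.8\,\ell_i$ of the tangent line to the curve $\varphi=f$ at height $y_i$. The rectangle extends a perpendicular distance $1/2$ on each side of the spine. It lies within $|y-y_i|\le0.9\,\ell_i$. Since $\ell\le\varepsilon w$, this gives the last assertion of the lemma.

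*Levels within a rectangle.* On $|y-y_i|\le\ell_i$, both $w$ and $G$ stay within a factor $1.01$ of their values at $y_i$. A point of the rectangle is at horizontal distance at most $1/2+|G'(y_i)|$ from the tangent line. By Taylor's theorem, that line is at horizontal distance at most $\ell_i^2\max|G''|$ from the curve, the maximum being over this interval. Divide by $G(y)$ and use (1) and (6), with $G$ and $w$ evaluated at $y_i$. Throughout the rectangle we obtain
$$|\varphi-f|\le2\Big(\frac1G+\frac1w+\frac{\ell_i^2}{w^2}\Big)\le\frac{6\varepsilon\ell_i}{B}\le\frac{12\varepsilon}{J_i}. \tag{7}$$

*Disjointness.* By (7), the rectangles lie in the band, and those in one row are disjoint. Rows that are not consecutive occupy disjoint ranges of heights.

For consecutive rows, $J_i$ and $J_{i+1}$ differ by a factor of at most 2. Let $J$ be the larger. All their nominal levels are multiples of $1/(3J)$. Those of the even row are multiples of $1/J$, and those of the odd row are not. So nominal levels from the two rows differ by at least $1/(3J)$. The two errors in (7) add up to at most $36\varepsilon/J$, which is smaller. Hence all the rectangles are disjoint.

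*The cost of crossing.* Orient a free crossing path so that it goes from $\varphi\le0$ to $\varphi\ge1$, and put $\psi=\max(\varphi,0)$. Let $P$ be a point of the path with $\psi(P)\le1-4\varepsilon$. Choose $i$ with $|y(P)-y_i|\le0.51\,\ell_i$. Row $i$ has a nominal level
$$f\in[\psi(P)+1/J_i,\ \psi(P)+2/J_i].$$
By (7), $P$ is to the right of the corresponding spine.

During its next $\ell_i/4$ units of length, the path stays within $|y-y_i|\le0.76\,\ell_i$. At these heights the spine is interior to its rectangle, so the path remains to the right of it. On this portion, therefore,
$$\psi\le\psi(P)+3/J_i<1 .$$
In particular the path does not end there, and $\psi$ grows by at most $3\ell_i/B$ over a length $\ell_i/4$.

Start at the beginning of the path, where $\psi=0$, and repeat this argument until $\psi>1-4\varepsilon$. The length used is at least $(1-4\varepsilon)B/12\ge B/13$. ∎

### Proof of Lemma 6

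In case C we have $\ell\le\tau$ and $c<\ell/(40\tau)$. So $c<1/40$, and since $\tau\ge1$, also $c<\ell/40$.

The obstacle contains a disc of diameter 1, so it has a chord $p'q'$ of length $c'\ge1$, with $p'$ its left endpoint. Suppose this chord were below $pq$. The lines $p'p$ and $q'q$ would then meet above $pq$. By convexity, the part of $O$ above $pq$ would lie in the triangle formed by these two lines and $pq$. The upper arc would thus have length at most
$$\frac{c}{c'-c}\,\big(|p-p'|+|q-q'|\big)<\ell ,$$
where we used that $p'$ and $q'$ lie on the lower arc. This contradicts the choice of the lower arc as the shorter. So $p'q'$ is above $pq$.

Chord length is a concave function of height. Hence all chords below $pq$ have length at most $c$, and the lower arc lies within distance $c$ of the segment $pv$. With $r=|p-v|$ this gives $\ell\le2\pi(r+c)$, and consequently
$$4c\le\ell/10\le r\le\ell .$$

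By convexity, a point of $O$ at height $y(v)+\mu a$, where $\mu\ge1$, has the form $v+\mu(z-v)$ with $z$ on $pq$. The chord at that height therefore has length at most $\mu c$. For the chord $p'q'$ this gives $\mu\ge1/c>\lambda$. So $u$ exists, and $u=v+\lambda(z-v)$ for some $z$ on $pq$. It follows that
$$0\le x(u)-\xi\le\lambda c\le1 .$$

Every $z$ on $pq$ satisfies $3r/4\le|z-v|\le5r/4$. Since $\lambda\ge2$,
$$|u-p|\ge(\lambda-1)\frac{3r}4-\frac r4\ge\frac{\lambda r}4\ge\frac\tau{20}.$$
Finally, all points of $O$ with $1\le\mu\le\lambda$ lie within distance $5\lambda r/4\le5\tau/2$ of $v$. So $|u-p|\le4\tau$, and the left side between $p$ and $u$ has length at most $5\pi\tau$. ∎

### Proof of Lemma 12

By induction, a call at level $j$ keeps $y$ within $(j+1)h$ of $y^*$. Indeed, the centers are within $h$ of $y^*$, and the recursive calls have radius at most $h$. For $j\ge1$, each sideways move therefore costs $O(jb^j\tau+\Delta_{j-1})$. A ball of weight $u$ leads to a call of radius $b^{j-1}(u\tau)$. We also have $b^{j-1}\le\Delta_{j-1}\le b^{m(j-1)}$.

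We prove both bounds by induction on $j$. The implied constants below do not depend on $C$, provided $C\ge2$. A call at level 0 costs $O(\tau)$, which gives the base case.

Let $j\ge1$. Given the past, the expected weight of a drawn ball is at most $U/b^m=O(1)$. So the expected cost of one draw, including all retracing, is
$$O\big(jb^j\tau+\Delta_{j-1}+C(C\Lambda b^m)^{j-1}b\tau\big)=O\big(C(C\Lambda b^m)^{j-1}b\tau\big).$$
There are at most $12\Lambda b^m$ draws. This gives the first bound when $C$ is large enough.

The retained path consists of at most $T_j$ sideways moves and the retained paths of the successful recursive calls. By (5), its length is at most
$$T_j\cdot O(jb^j\tau+\Delta_{j-1})+12\,T_j\,C^j\Delta_{j-1}b\tau=O\big(C^j\Delta_j\,b\tau\big).$$
This gives the second bound when $C$ is large enough. ∎
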